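\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Cl}{C\ell}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

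\title{A short proof of the $K$-theoretic bulk-edge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bourne, Kellendonk and Rennie factorises the fundamental
$K$-cycle of a twisted $\Z^d$-action as the Kasparov product of the Toeplitz
extension with the fundamental $K$-cycle of the edge. We give a short proof,
for real and complex $C^*$-algebras and arbitrary twists. The module of the
extension has a cyclic vector, and this reduces the definition of the Kasparov
product to two exact identities for diagonal operators. No theorem on
unbounded products is used. The sign $(-1)^{d-1}$ in the factorisation comes
from an explicit unitary equivalence, which those authors had asked for.
\end{abstract}

\maketitle

Keywords: Bulk-edge correspondence, Kasparov product, twisted crossed products

Subject classification: Primary 19K35, Secondary 81R60

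\tableofcontents

\section{Introduction}

The edge states of a topological insulator are forced by invariants of its
interior. In the operator algebraic account of this
effect~\cite{KRS,PSB}, the observables of the infinite sample form a twisted
crossed product $A=B\rtimes_{\alpha,\theta}\Z^d$, those of the edge form (up
to stabilisation) a twisted crossed product $C$ by $\Z^{d-1}$, and the two are
joined by a Toeplitz extension. Anti-linear symmetries make the algebras real
and allow invariants of finite order, which cyclic cocycles cannot detect.

Bourne, Kellendonk and Rennie proved a bulk-edge correspondence that includes
these invariants. The position operators of the lattice define fundamental
$K$-cycles $\lambda^{(d)}$ for $A$ and $\lambda^{(d-1)}$ for $C$, and the
extension is represented by a similar cycle $\ext$. Their main
result~\cite[Theorem 3.4]{BKR} says that the unbounded product of $\ext$ and
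$\lambda^{(d-1)}$ is $\lambda^{(d)}$ with its Clifford generators cyclically
permuted, and that
$$
  [\ext]\hot_C[\lambda^{(d-1)}]=(-1)^{d-1}[\lambda^{(d)}].
$$
{\em The purpose of this paper is to read off this theorem from the definition
of the Kasparov product.}

The idea is that one layer of the lattice suffices. Put
$\br{x}=(1+|x|^2)^{1/2}$ and let $X_d$ be the coordinate normal to the edge.
With the Clifford generators in the order that the product dictates, the
bounded operators of the bulk and of the extension are
$$
  F=\frac{X_d\gamma^1+X_1\gamma^2+\dots+X_{d-1}\gamma^d}{\br{X}},
  \qquad F_1=\frac{X_d\gamma^1}{\br{X_d}}.
$$
If $F_2$ is the operator of the edge and $T$ is the inclusion of the layer
$X_d=0$, then by inspection
\begin{equation}\label{eq:two}
  FT=TF_2,\qquad F_1F+FF_1=\frac{2X_d^2}{\br{X_d}\br{X}}\geq0.
\end{equation}
The second identity is the positivity condition in the definition of the
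product. The first is the connection condition for a single vector, the unit
of the algebra. That vector is cyclic and $F$ graded-commutes with the algebra
modulo compacts, so the connection condition follows for every vector.

The sign has an equally direct source. Conjugation by
$(\gamma^i-\gamma^j)/\sqrt2$ exchanges two Clifford generators and at the same
time turns a cycle into its opposite. A cyclic permutation takes $d-1$ such
steps. This supplies the unitary equivalence asked for
in~\cite[Remark 3.5]{BKR}.

\subsection{Relation to other work}
The theorem and the cycles in it are due to Bourne, Kellendonk and
Rennie~\cite{BKR}, following the two-dimensional complex case treated by
Bourne, Carey and Rennie~\cite{BCR}. The method has since been extended to
continuous models~\cite{BR}, to aperiodic lattices~\cite{BM} and, recently, to
curved boundaries~\cite{MS}. Kubota~\cite{Kubota} takes a different route to
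the bulk-edge correspondence, through the coarse Mayer--Vietoris sequence.

The proofs in~\cite{BKR,BM,MS} recognise the product by Kucerovsky's
theorem~\cite[Theorem 13]{Kucerovsky}. That theorem uses resolvent estimates
to pass from three conditions on unbounded operators to the two conditions of
Connes and Skandalis~\cite{CS} which define the product. The sign is obtained
in~\cite{BKR,BM} from Kasparov's theorem on Clifford
orientations~\cite[\S5, Theorem 3]{Kasparov80}, which rests on homotopies.
We use neither theorem. They are replaced by Lemmas~\ref{lem:cyclic}
and~\ref{lem:sign}, each proved in a few lines. The only estimate left is the
scalar inequality~\eqref{eq:slow}, which shows that the cycles are cycles. We
also need none of the assumptions on the twist made
in~\cite[Sections 3.2 and 4.1]{BKR}.

Several ingredients are classical. Like~\cite{BKR}, we must identify a tensor
product of modules with the bulk module. We do so by multiplication in the
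crossed product, which is Rieffel's induction in stages~\cite{Rieffel}; see
also~\cite{BM} for groupoids. Comparing the bounded transform of an
anti-commuting sum with those of its summands goes back to the external
product of Baaj and Julg~\cite{BJ}. Lemma~\ref{lem:cyclic} is an elementary
companion to Kucerovsky's observation that connections need only be tested on
the range of the left action~\cite[Proposition 5]{Kucerovsky}.
Lemma~\ref{lem:sign} applies the familiar fact that unit vectors in a Clifford
algebra implement reflections~\cite{ABS}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the definitions and basic facts that we take
from Kasparov theory, and proves the cyclic vector lemma.
Section~\ref{sec:main} constructs the cycles and proves the factorisation,
Theorem~\ref{thm:main}. No result of~\cite{BKR} is assumed.
Section~\ref{sec:pairings} deduces the equality of bulk and edge invariants.

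\section{Preliminaries on real and complex Kasparov theory}\label{sec:prelim}

We work over $\F=\R$ or $\C$ and write $KK$ for $KKO$ when $\F=\R$. The
arguments are the same in both cases. General references
are~\cite{Blackadar,Kasparov80,Schroder}. In this section $A$, $B$ and $C$ are
separable, unital, $\Z_2$-graded $C^*$-algebras. Representations are unital,
$|a|$ is the parity of $a$, and $[\cdot,\cdot]_\pm$ is the graded commutator.

\subsection{$KK$-groups}
\begin{defn}
Let $E$ be a countably generated graded $C^*$-module over $B$ with a graded
representation of $A$. A Kasparov $A$-$B$ module $(E,F)$ is given by an odd
adjointable operator $F=F^*$ such that $1-F^2$ and $[F,a]_\pm$ are compact for
all $a\in A$.

An unbounded Kasparov module $(\calA,E,D)$ is given by an odd, self-adjoint,
regular operator $D$ with $(1+D^2)^{-1/2}$ compact, and a dense $*$-subalgebra
$\calA\subset A$ whose elements preserve the domain of $D$ and have bounded
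graded commutators with $D$. Its class in $KK(A,B)$ is that of the bounded
transform $(E,D(1+D^2)^{-1/2})$.
\end{defn}

Classes are unchanged by even unitary equivalences and by compact
perturbations of $F$. For trivially graded $B$, the \emph{opposite}
$\lambda^{\op}$ of a Kasparov module $\lambda$ is obtained by reversing the
grading, changing the sign of the operator, and letting $a$ act as
$(-1)^{|a|}a$. It is the standard representative of the inverse:
$[\lambda^{\op}]=-[\lambda]$, see~\cite[\S4]{Kasparov80}
or~\cite[\S17.3]{Blackadar}.

Our Clifford conventions are those of~\cite{BKR}. On
$\Lambda_d=\bigwedge^*\F^d$, graded by parity, put
$$
  \gamma^j=e_j\wedge{}+\iota(e_j),\qquad \rho^j=e_j\wedge{}-\iota(e_j),
  \qquad 1\leq j\leq d,
$$
where $\iota$ is contraction. These $2d$ odd unitaries anti-commute pairwise.
The $\gamma^j$ are self-adjoint, while the $\rho^j$ are skew-adjoint and
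generate the Clifford algebra $\Cl_{0,d}$ over $\F$. We identify
$\Lambda_1\hot\Lambda_{d-1}=\Lambda_d$ and
$\Cl_{0,1}\hot\Cl_{0,d-1}=\Cl_{0,d}$ in the usual way, so that
\begin{equation}\label{eq:order}
  \gamma^1\hot1=\gamma^1,\qquad 1\hot\gamma^j=\gamma^{j+1},\qquad
  \rho^1\hot1=\rho^1,\qquad 1\hot\rho^j=\rho^{j+1}.
\end{equation}

Extensions define $KK$-classes as follows~\cite[\S7]{Kasparov80}, again with
the sign convention of~\cite{BKR}. Let $A$ and $C$ be trivially graded and let
$A$ act on $\ell^2(\Z,C)$, commuting modulo compacts with the projection $P$
onto $\ell^2(\N,C)$, where $\N=\{0,1,\dots\}$. The extension of $A$ by
$\calK\otimes C$ whose Busby invariant is $a\mapsto PaP$ modulo compacts has
the class
\begin{equation}\label{eq:extclass}
  \big[\ell^2(\Z,C)\otimes\Lambda_1,\,(2P-1)\otimes\gamma^1\big]
  \in KK(A\hot\Cl_{0,1},C).
\end{equation}

\subsection{The product}
Let $(E_1,F_1)$ be a Kasparov $A$-$C$ module, let $(E_2,F_2)$ be a Kasparov
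$C$-$B$ module, and put $E=E_1\hot_CE_2$. Each $\xi\in E_1$ gives an
adjointable map $T_\xi:E_2\to E$, $\eta\mapsto\xi\hot\eta$, with
$\|T_\xi\|\leq\|\xi\|$.

\begin{defn}[{\cite[Appendix A]{CS}, \cite[\S18.4]{Blackadar}}]
\label{def:product}
A Kasparov $A$-$B$ module $(E,F)$ is a product of $(E_1,F_1)$ and $(E_2,F_2)$
if
\begin{enumerate}
\item[(a)] $FT_\xi-(-1)^{|\xi|}T_\xi F_2$ is compact for all homogeneous
$\xi\in E_1$;
\item[(b)] $a[F_1\hot1,F]_\pm a^*$ is positive modulo compacts for all
$a\in A$.
\end{enumerate}
\end{defn}

The customary condition on $T_\xi^*$ is the adjoint of (a), as our operators
are self-adjoint. Products exist and are unique up to homotopy, and their
class is by definition $[E_1,F_1]\hot_C[E_2,F_2]$; see~\cite{CS,Skandalis},
and~\cite[\S2]{Kasparov88} or~\cite{Schroder} for real algebras.

\begin{lemma}\label{lem:cyclic}
Let $\xi_0\in E_1$ be an even vector with $A\xi_0$ dense in $E_1$. A Kasparov
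$A$-$B$ module $(E,F)$ is a product of $(E_1,F_1)$ and $(E_2,F_2)$ whenever
$$
  FT_{\xi_0}=T_{\xi_0}F_2\qquad\text{and}\qquad[F_1\hot1,F]_\pm\geq0.
$$
\end{lemma}
\begin{proof}
Condition (b) is immediate. For homogeneous $a\in A$ we have
$T_{a\xi_0}=aT_{\xi_0}$, so
$$
  FT_{a\xi_0}-(-1)^{|a|}T_{a\xi_0}F_2=[F,a]_\pm\,T_{\xi_0},
$$
which is compact. Every homogeneous $\xi$ is a limit of vectors $a\xi_0$ with
$|a|=|\xi|$, and (a) follows since $\xi\mapsto T_\xi$ is norm continuous.
\end{proof}

\section{Kasparov modules of twisted $\Z^d$-actions and their factorisation}
\label{sec:main}

Let $B$ be a separable, unital, trivially graded $C^*$-algebra over $\F$ with
a twisted action $(\alpha,\theta)$ of $\Z^d$, where the cocycle $\theta$ takes
values in the unitaries of $B$~\cite{PR}. Each element of the algebraic
crossed product $\calA$ is uniquely a finite sum $\sum_nS^nb_n$ with
$b_n\in B$ and $S^n=S_1^{n_1}\cdots S_d^{n_d}$. The $S_i$ are unitaries with
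$S_ib=\alpha_i(b)S_i$ and $S_iS_j=\theta_{ij}S_jS_i$, for unitaries
$\theta_{ij}\in B$ determined by $\theta$. The crossed product
$A=B\rtimes_{\alpha,\theta}\Z^d$ is the universal $C^*$-completion of $\calA$.

We never compute with the cocycle. It is enough to know that the subspaces
$\calA_n=S^nB$, whose elements are said to have degree $n$, satisfy
$$
  \calA=\bigoplus_{n\in\Z^d}\calA_n,\qquad
  \calA_m\calA_n\subset\calA_{m+n},\qquad \calA_n^*=\calA_{-n}.
$$

\subsection{The fundamental $K$-cycles}\label{sec:cycles}
Let $\Phi:\calA\to B$ take the component of degree zero. Completing $\calA$ in
the inner product
$$
  (a\mid a')_B=\Phi(a^*a')=\sum_nb_n^*b_n',\qquad
  a=\sum_nS^nb_n,\quad a'=\sum_nS^nb_n',
$$
gives the standard module $\ell^2(\Z^d,B)$, with orthonormal basis $(S^n)$.
Left multiplication by $S_i$ is unitary. Left multiplication by $b\in B$ is
diagonal, with entries $(S^n)^*bS^n$ of norm $\|b\|$. Hence left
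multiplication is a $*$-representation of $\calA$ by adjointable operators,
and it extends to $A$ by universality. Together with the $\rho^j$, it
represents $A\hot\Cl_{0,d}$ on
$$
  E^{(d)}=\ell^2(\Z^d,B)\otimes\Lambda_d.
$$

For a function $g:\Z^d\to\End(\Lambda_d)$, let $g(X)$ be the closure of the
diagonal operator on $\calA\otimes\Lambda_d$ that acts on
$\calA_m\otimes\Lambda_d$ as $1\otimes g(m)$. The coordinate functions give
the position operators $X_1,\dots,X_d$. If $g$ is bounded then $g(X)$ is
adjointable, with norm at most $\sup\|g\|$. Since $B$ is unital, $g(X)$ is
compact if $g$ has finite support, and hence if $g$ vanishes at infinity.
Comparing degrees, on $\calA\otimes\Lambda_d$ we have
\begin{equation}\label{eq:shift}
  g(X)\,a=a\,g(X+n),\qquad a\in\calA_n.
\end{equation}

\begin{prop}\label{prop:cycle}
For each permutation $\sigma$ of $\{1,\dots,d\}$, the triple
$$
  \lambda^{(d)}_\sigma=\Big(\calA\hot\Cl_{0,d},\ E^{(d)},\
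  D_\sigma=\sum_{j=1}^dX_j\gamma^{\sigma(j)}\Big)
$$
is an unbounded Kasparov module, and its bounded transform
$(E^{(d)},D_\sigma\br{X}^{-1})$ is a Kasparov $A\hot\Cl_{0,d}$-$B$ module.
\end{prop}
\begin{proof}
Put $\gamma(x)=\sum_jx_j\gamma^{\sigma(j)}$, so that $\gamma(x)^2=|x|^2$. The
operator $D_\sigma=\gamma(X)$ is a direct sum of bounded self-adjoint
operators, hence self-adjoint and regular. It is odd and anti-commutes with
the $\rho^j$, and $(1+D_\sigma^2)^{-1/2}=\br{X}^{-1}$ is compact. For
$a\in\calA_n$, Equation~\eqref{eq:shift} gives $[D_\sigma,a]=a\gamma(n)$ on
the core $\calA\otimes\Lambda_d$. This proves the first claim.

The bounded transform is $f(X)$ with $f(x)=\gamma(x)/\br{x}$. It anti-commutes
with the $\rho^j$, and $1-f(X)^2=\br{X}^{-2}$ is compact. As $x\mapsto\br{x}$
is $1$-Lipschitz,
\begin{equation}\label{eq:slow}
  \|f(x+n)-f(x)\|\leq\frac{|n|}{\br{x}}
  +|x+n|\,\Big|\frac1{\br{x+n}}-\frac1{\br{x}}\Big|
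  \leq\frac{2|n|}{\br{x}}.
\end{equation}
So $[f(X),a]=a\big(f(X+n)-f(X)\big)$ is compact for $a\in\calA_n$, and
therefore $[f(X),a]$ is compact for all $a\in A$.
\end{proof}

The \emph{fundamental $K$-cycle} of~\cite{BKR} is
$\lambda^{(d)}=\lambda^{(d)}_{\mathrm{id}}$.

\begin{lemma}\label{lem:sign}
The cycle $\lambda^{(d)}_\sigma$ is unitarily equivalent to $\lambda^{(d)}$ if
$\sigma$ is even, and to $(\lambda^{(d)})^{\op}$ if $\sigma$ is odd. In
particular $[\lambda^{(d)}_\sigma]=\sgn(\sigma)[\lambda^{(d)}]$.
\end{lemma}
\begin{proof}
For a transposition $\tau=(i\ j)$ let $u=(\gamma^i-\gamma^j)/\sqrt2$. This is
an odd self-adjoint unitary commuting with $A$, and the Clifford relations
give
$$
  u\gamma^ku=-\gamma^{\tau(k)},\qquad u\rho^ku=-\rho^k,\qquad 1\leq k\leq d.
$$
Thus $u$ reverses the grading, carries $D_\sigma$ to $-D_{\tau\sigma}$, and
carries $a\in A\hot\Cl_{0,d}$ to $(-1)^{|a|}a$. That is, $u$ is an even
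unitary equivalence from $\lambda^{(d)}_\sigma$ to
$(\lambda^{(d)}_{\tau\sigma})^{\op}$. Now write $\sigma$ as a product of
transpositions and use $(\lambda^{\op})^{\op}=\lambda$.
\end{proof}

\subsection{The $K$-cycle of the extension}
From now on $d\geq2$. The subalgebra $\calC=\bigoplus_{n_d=0}\calA_n$ is the
algebraic crossed product of the restricted twisted action of $\Z^{d-1}$. Let
$C$ be its universal completion and $\lambda^{(d-1)}$ its fundamental
$K$-cycle. Conjugation by $S_d$ preserves degrees, so it defines an
automorphism of $\calC$, and hence of $C$, which we still call $\alpha_d$.
Since $\calA=\bigoplus_kS_d^k\calC$, a representation of $\calA$ is the same
thing as a representation of $\calC$ with a unitary implementing $\alpha_d$.
Thus $A=C\rtimes_{\alpha_d}\Z$, whatever the twist.

Applying Section~\ref{sec:cycles} to this action of $\Z$ on $C$, and writing
$N$ for the position operator, we obtain the \emph{extension cycle}
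$$
  \ext=\big(\calA\hot\Cl_{0,1},\ \ell^2(\Z,C)\otimes\Lambda_1,\ N\gamma^1\big).
$$
The module $\ell^2(\Z,C)$ has orthonormal basis $(S_d^k)$ and contains $\calA$
as a dense subspace. There its inner product is $(a\mid a')_C=\Psi(a^*a')$,
where $\Psi:\calA\to\calC$ discards the components with $n_d\neq0$.

To justify the name, recall the Toeplitz extension~\cite{PV,Schroder}
\begin{equation}\label{eq:toeplitz}
  0\to\calK\otimes C\to\calT\to A\to0.
\end{equation}
Here $\calT$ is the universal $C^*$-algebra generated by a unital copy of $C$
and an isometry $V$ with $Vc=\alpha_d(c)V$. The quotient map sends $V$ to
$S_d$, and $e_{jk}\otimes c$ is included as $V^jc(1-VV^*)V^{*k}$, where
$e_{jk}$, $j,k\in\N$, are the matrix units.

\begin{prop}\label{prop:ext}
The class of the extension~\eqref{eq:toeplitz} is $[\ext]$.
\end{prop}
\begin{proof}
Let $P=\chi_{[0,\infty)}(N)$. The difference $(2P-1)-N\br{N}^{-1}$ is a
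function of $N$ vanishing at infinity, so it is compact. Hence $P$ commutes
with $A$ modulo compacts and $[\ext]$ is the class~\eqref{eq:extclass}. In
$\calT$ we have
$$
  V(e_{jk}\otimes c)=e_{j+1,k}\otimes c,\qquad
  c'(e_{jk}\otimes c)=e_{jk}\otimes\alpha_d^{-j}(c')c,\qquad c,c'\in C.
$$
So, as multipliers of the compact operators on $\ell^2(\N,C)$, the elements
$V$ and $c'$ are $PS_dP$ and $Pc'P$. The Busby invariant
of~\eqref{eq:toeplitz} therefore agrees with the homomorphism $a\mapsto PaP$
modulo compacts on generators, and so on all of $A$.
\end{proof}

\subsection{The product of the extension and edge $K$-cycles}
As always for classes of non-zero degree, the product
$[\ext]\hot_C[\lambda^{(d-1)}]$ is formed by tensoring the first factor with
$\Cl_{0,d-1}$ and multiplying over $C\hot\Cl_{0,d-1}$. The two factors are
then
\begin{align*}
  E_1&=\ell^2(\Z,C)\otimes\Lambda_1\hot\Cl_{0,d-1}, & D_1&=N\gamma^1\hot1,\\
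  E_2&=\ell^2(\Z^{d-1},B)\otimes\Lambda_{d-1},
  & D_2&=\textstyle\sum_{j=1}^{d-1}X_j\gamma^j.
\end{align*}
Their \emph{unbounded product}, in the sense of~\cite{BKR}, is the module
$E_1\hot_{C\hot\Cl_{0,d-1}}E_2$ with the left action of $\calA\hot\Cl_{0,d}$
and the operator $D_\times=D_1\hot1+1\hot_\nabla D_2$, where $\nabla$ is the
trivial connection for the basis $(S_d^k)$. Concretely, $D_\times$ is the
closure of the operator
\begin{equation}\label{eq:Dtimes}
  \xi\hot\eta\mapsto D_1\xi\hot\eta+(-1)^{|v|}\,\xi\hot D_2\eta,
  \qquad \xi=S_d^k\otimes v\hot1,
\end{equation}
where $k\in\Z$, $v\in\{1,e_1\}$ and $\eta\in\calC\otimes\Lambda_{d-1}$. We
assume nothing about $D_\times$ beyond this formula.

\begin{thm}[{cf.\ \cite[Theorem 3.4]{BKR}}]\label{thm:main}
Let $(\alpha,\theta)$ be a twisted action of $\Z^d$, $d\geq2$, on a separable
unital $C^*$-algebra $B$, real or complex. Let $\sigma$ be the cyclic
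permutation with $\sigma(j)=j+1$ for $j<d$ and $\sigma(d)=1$. The unbounded
product of $\ext$ and $\lambda^{(d-1)}$ is unitarily equivalent to
$\lambda^{(d)}_\sigma$ and represents the Kasparov product of their classes.
Moreover,
$$
  [\ext]\hot_C[\lambda^{(d-1)}]=(-1)^{d-1}[\lambda^{(d)}]
  \quad\text{in }KK(A\hot\Cl_{0,d},B).
$$
\end{thm}
\begin{proof}
We first identify the modules by multiplication. For $a\in\calA$ and
$c\in\calC$ set
$$
  W\big((a\otimes v\hot r)\hot(c\otimes w)\big)=ac\otimes(v\hot rw)\in E^{(d)},
$$
where $v\in\Lambda_1$, $r\in\Cl_{0,d-1}$ and $w\in\Lambda_{d-1}$.
Multiplication by $\calC$ does not change the last coordinate of the degree,
so
$$
  \Phi\big(c^*\Psi(a^*a')c'\big)=\Phi\big((ac)^*a'c'\big),
  \qquad a,a'\in\calA,\quad c,c'\in\calC.
$$
Hence $W$ preserves inner products. It is even, has dense range, and
intertwines the actions of $A\hot\Cl_{0,d}$ by~\eqref{eq:order}. We use this
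unitary to identify $E_1\hot E_2$ with $E^{(d)}$.

Take $\eta=c\otimes w$ in~\eqref{eq:Dtimes}, with $c$ of degree
$n\in\Z^{d-1}$. Then $\xi\hot\eta=S_d^kc\otimes(v\hot w)$ has degree $(n,k)$,
and by~\eqref{eq:order} the operator~\eqref{eq:Dtimes} acts on it as
$k\gamma^1+\sum_{j<d}n_j\gamma^{j+1}$. Such vectors span
$\calA\otimes\Lambda_d$, so $D_\times=D_\sigma$. Thus the unbounded product is
$\lambda^{(d)}_\sigma$, which is an unbounded Kasparov module by
Proposition~\ref{prop:cycle}.

Next we apply Lemma~\ref{lem:cyclic} to the bounded transforms $F_1$, $F_2$
and $F$ of $D_1$, $D_2$ and $D_\sigma$. On $E^{(d)}$ we have
$$
  F_1\hot1=\br{X_d}^{-1}X_d\gamma^1,\qquad
  F=\br{X}^{-1}\Big(X_d\gamma^1+\sum_{j<d}X_j\gamma^{j+1}\Big).
$$
The even vector $\xi_0=1\otimes1\hot1\in E_1$ is cyclic for $A\hot\Cl_{0,d}$,
because $\calA$ is dense in $\ell^2(\Z,C)$ and $\Lambda_1$ is spanned by $1$
and $\rho^1(1)$. The map $T_{\xi_0}$ sends $c\otimes w$ to
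$c\otimes(1\hot w)$. The operator $X_d$ vanishes on its range, and for $j<d$
it intertwines $X_j$ with $X_j$ and $\gamma^j$ with $\gamma^{j+1}$. Therefore
$$
  FT_{\xi_0}=T_{\xi_0}F_2.
$$
Since $\gamma^1$ anti-commutes with $\gamma^2,\dots,\gamma^d$, we also have
$$
  [F_1\hot1,F]_\pm=2X_d^2\,\br{X_d}^{-1}\br{X}^{-1}\geq0.
$$
Lemma~\ref{lem:cyclic} gives
$[\ext]\hot_C[\lambda^{(d-1)}]=[\lambda^{(d)}_\sigma]$. By
Lemma~\ref{lem:sign} this class is $(-1)^{d-1}[\lambda^{(d)}]$.
\end{proof}

\begin{remark}
The sign is already realised on unbounded cycles. Put
$u_j=(\gamma^j-\gamma^{j+1})/\sqrt2$. As
$\sigma=(1\ 2)(2\ 3)\cdots(d-1\ \,d)$, the proof of Lemma~\ref{lem:sign} shows
that
$$
  u_{d-1}\cdots u_2u_1W
$$
is a unitary equivalence from the unbounded product to $\lambda^{(d)}$ when
$d$ is odd, and to $(\lambda^{(d)})^{\op}$ when $d$ is even. This answers the
request in~\cite[Remark 3.5]{BKR}.
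\end{remark}

\section{Pairings and the bulk-edge correspondence}\label{sec:pairings}

The physical statement follows from the factorisation just as in~\cite{BKR}.
We write $K_j$ for $KO_j$ in the real case. By Proposition~\ref{prop:ext}, the
map $\partial:K_j(A)\to K_{j-1}(C)$ given by $\partial z=z\hot_A[\ext]$ is the
boundary map of the Toeplitz extension.

\begin{cor}
For every $z\in K_j(A)$,
$$
  z\hot_A[\lambda^{(d)}]=(-1)^{d-1}\,\partial z\hot_C[\lambda^{(d-1)}]
  \quad\text{in }K_{j-d}(B).
$$
\end{cor}
\begin{proof}
Multiply the identity of Theorem~\ref{thm:main} on the left by $z$ and use
associativity.
\end{proof}

For a disordered insulator one takes $B=C(\Omega)$, with $\Omega$ a compact
metrisable space of configurations, and $z$ the class of a gapped Hamiltonian,
whose symmetries determine $\F$ and $j$. The two pairings are then the bulk
and edge invariants. Evaluation at a configuration $\omega\in\Omega$ maps them
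to $K_{j-d}(\F)$, so the corollary covers the $\Z$-valued and the
$\Z_2$-valued indices alike.

\end{document}
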